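\documentclass[notitlepage]{amsart}
\usepackage{amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\Rn}{\mathbb R^N}
\newcommand{\Ds}{(-\Delta)^s}
\newcommand{\Bt}{\mathrm B}

\begin{document}

\title[A short proof of the blow-up profile]{A short proof of the blow-up profile for nonlocal equations with critical and supercritical nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider positive solutions of
\[
\Ds u=u^p-\eps u^q\quad\text{in }\Om,\qquad u=0\quad\text{in }\Rn\setminus\Om,
\]
where $0<s<1$, $N>2s$ and $q>p\ge\frac{N+2s}{N-2s}$. For critical $p$, Bhakta, Mukherjee and Santra showed that solutions which almost minimise the Sobolev quotient blow up at an interior point as $\eps\to0$, and they found the exact rate and profile. We give a shorter proof, valid in every smooth bounded domain. It needs no moving planes, no Moser iteration, no extension problem and no classification of entire solutions. We also give short proofs of the accompanying existence and uniqueness theorems, the latter without the restriction $N>4s$.
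\end{abstract}

\maketitle

\section{\bf Introduction}

When an elliptic problem with the critical Sobolev exponent is slightly perturbed, its solutions of low energy typically concentrate at one point and resemble a Green function away from that point. For the Laplacian with a slightly subcritical power, the precise asymptotics were conjectured by Brezis and Peletier \cite{BP} and proved by Han \cite{H} and Rey \cite{R}. Merle and Peletier \cite{MP} treated the perturbation by a supercritical absorption term.

This paper concerns the nonlocal form of the last problem,
\begin{equation}\label{P}
\left\{\begin{aligned}
\Ds u&=f_\eps(u):=u^p-\eps u^q&&\text{in }\Om,\\
u&>0&&\text{in }\Om,\\
u&=0&&\text{in }\Rn\setminus\Om.
\end{aligned}\right.
\end{equation}
Throughout, $s\in(0,1)$, $N>2s$, $2^*=\frac{2N}{N-2s}$, $q>p\ge2^*-1$, $\eps>0$, and $\Om\subset\Rn$ is a bounded domain with smooth boundary. The operator $\Ds$ has symbol $|\xi|^{2s}$, and
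\[
\langle u,v\rangle_s=\int_{\Rn}(-\Delta)^{s/2}u\,(-\Delta)^{s/2}v\,dx,\qquad [u]^2=\langle u,u\rangle_s .
\]
Thus $[u]^2$ is a constant multiple of the Gagliardo double integral. That constant is suppressed in \cite{BMS}, but the explicit formulas there refer to the present normalisation. Let $D^{s,2}$ be the completion of $C_c^\infty(\Rn)$ under $[\,\cdot\,]$, and let $X_0(\Om)$ consist of the functions in $H^s(\Rn)$ that vanish outside $\Om$.

\begin{definition}
A solution of \eqref{P} is a function $u\in X_0(\Om)\cap L^{q+1}$, positive in $\Om$, such that
\begin{equation}\label{weak}
\langle u,\varphi\rangle_s=\int_\Om f_\eps(u)\varphi\,dx\qquad\text{for all }\varphi\in X_0(\Om)\cap L^{q+1}.
\end{equation}
\end{definition}

Solutions are bounded (Lemma \ref{l:basic}), so \eqref{weak} then holds for all $\varphi\in X_0(\Om)$.

Problem \eqref{P} was studied by Bhakta, Mukherjee and Santra \cite{BMS}, whose three theorems we reprove. For slightly subcritical powers, the blow-up was described by Choi, Kim and Lee \cite{CKL} for the spectral fractional Laplacian, and very recently by De Marchis, Ianni and Salda\~na \cite{DIS} for the operator considered here.

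For $p>2^*-1$ put $l=\frac{2s(q+1)-N(p-1)}{2s(p+1)-N(p-1)}$ and
\[
F(u)=\frac12\,\frac{[u]^2}{\int|u|^{p+1}}+\frac1{q+1}\,\frac{\int|u|^{q+1}}{\big(\int|u|^{p+1}\big)^l}.
\]
When $\|u\|_{p+1}=1$, this equals $E(u):=\frac12[u]^2+\frac1{q+1}\int|u|^{q+1}$. For all $p\ge2^*-1$ define
\[
\mathcal K=\inf\big\{E(u):u\in D^{s,2}\cap L^{q+1},\ \|u\|_{p+1}=1\big\}.
\]
The Sobolev quotient is $S(u)=[u]^2/\|u\|_{2^*}^2$, and $\mathcal S$ is its infimum over $D^{s,2}\setminus\{0\}$. We rely on the following standard facts.

\medskip
\noindent{\bf (I) Sobolev extremals} (Lieb \cite{L}). Let
\[
Z(x)=\Big(1+\frac{|x|^2}{\mu}\Big)^{-\frac{N-2s}2},\quad \mu=c_{N,s}^{\frac4{N-2s}},\quad
c_{N,s}=2^{\frac{N-2s}2}\bigg(\frac{\Gamma(\frac{N+2s}2)}{\Gamma(\frac{N-2s}2)}\bigg)^{\frac{N-2s}{4s}}.
\]
The nonnegative minimisers of $S$ are the functions $\alpha Z((\cdot-\xi)/t)$ with $\alpha,t>0$ and $\xi\in\Rn$. Moreover $\Ds Z=Z^{2^*-1}$ and $Z=I(Z^{2^*-1})$, where
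\[
I(g)(x)=a_{N,s}\int_{\Rn}\frac{g(y)}{|x-y|^{N-2s}}\,dy,\qquad a_{N,s}=\frac{\Gamma(\frac N2-s)}{2^{2s}\pi^{N/2}\Gamma(s)}.
\]

\medskip
\noindent{\bf (II) The Green function.} Let $G$ be the Green function of $\Ds$ in $\Om$, and let $d(x)=\operatorname{dist}(x,\pa\Om)$. For $g\in L^\infty(\Om)$, the solution $u\in X_0(\Om)$ of $\Ds u=g$ is $\int_\Om G(\cdot,y)g(y)\,dy$. It is continuous on $\Rn$, and $u/d^s$ extends continuously to $\overline\Om$ \cite{RS1}. We have $0<G(x,y)\le a_{N,s}|x-y|^{2s-N}$ and, up to constants depending on $\Om$ and $s$,
\begin{equation}\label{G2}
G(x,y)\asymp\min\bigg\{\frac1{|x-y|^{N-2s}},\ \frac{d^s(x)\,d^s(y)}{|x-y|^N}\bigg\}
\end{equation}
(see \cite{CS,K}, and \cite{CKS} for a version that includes $N=1$). Taking the first entry if $|x-y|\le d(x)$, and the second otherwise, gives
\begin{equation}\label{G1}
G(x,y)\le C\,d^s(x)\,|x-y|^{s-N}.
\end{equation}
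Since $G(x,\cdot)$ is $s$-harmonic in $\Om\setminus\{x\}$, it obeys the Poisson formula \cite{La}: if $\overline{B_r(\xi)}\subset\Om\setminus\{x\}$ and $y\in B_r(\xi)$, then
\begin{equation}\label{Poisson}
G(x,y)=C_{N,s}\int_{|\eta-\xi|>r}\bigg(\frac{r^2-|y-\xi|^2}{|\eta-\xi|^2-r^2}\bigg)^s\frac{G(x,\eta)}{|\eta-y|^N}\,d\eta .
\end{equation}

\medskip
\noindent{\bf (III) The Pohozaev identity} (Ros-Oton and Serra \cite[Theorem 1.1]{RS2}). Let $f$ be locally Lipschitz, let $u\in X_0(\Om)$ be a bounded solution of $\Ds u=f(u)$, and let $\nu$ be the outer unit normal. Then for every $y\in\Rn$,
\begin{equation}\label{Poh}
\Gamma(1+s)^2\int_{\pa\Om}\Big(\frac u{d^s}\Big)^2(x-y)\cdot\nu\,dS=\int_\Om\Big((2s-N)uf(u)+2N\int_0^uf\Big)dx .
\end{equation}
The right side does not depend on $y$, so
\begin{equation}\label{bal}
\int_{\pa\Om}\Big(\frac u{d^s}\Big)^2\nu\,dS=0 .
\end{equation}

\medskip
We now state the results, numbered as in \cite{BMS}. The main one is Theorem \ref{t2}.

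\begin{theorem}\label{t1}
There are $\eps_n\to0$, solutions $u_n$ of \eqref{P} with $\eps=\eps_n$, and numbers $\lambda_n>0$ bounded above and away from zero, with the following properties.
\begin{itemize}
\item[(i)] If $p>2^*-1$, then $F(\lambda_nu_n)\to\mathcal K$ and $\int_\Om u_n^{p+1}\to0$.
\item[(ii)] If $p=2^*-1$, then $S(u_n)\to\mathcal S$, and $\int_\Om u_n^{p+1}$ is bounded above and away from zero.
\end{itemize}
\end{theorem}

\begin{theorem}\label{t2}
Let $p=2^*-1<q$. Let $u_\eps$ be solutions of \eqref{P} such that, for some constants $A_1,A_2>0$,
\begin{equation}\label{hyp}
S(u_\eps)\to\mathcal S\ \text{ as }\eps\to0,\qquad A_1<\int_\Om u_\eps^{2^*}dx<A_2 .
\end{equation}
Let $x_\eps$ be a maximum point of $u_\eps$, and suppose that $x_\eps\to x_0$ along a sequence $\eps\to0$. Then $x_0\in\Om$. Along the same sequence, $\|u_\eps\|_\infty\to\infty$,
\begin{equation}\label{profile}
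\frac{\|u_\eps\|_\infty\,u_\eps}{d^s}\to\frac{\omega_Nc_{N,s}^{2^*}}2\,\frac{\Gamma(\frac N2)\Gamma(s)}{\Gamma(\frac{N+2s}2)}\,\frac{G(\cdot,x_0)}{d^s}\quad\text{in }C_{\rm loc}(\overline\Om\setminus\{x_0\}),
\end{equation}
and
\begin{equation}\label{rate}
\eps\|u_\eps\|_\infty^{q-p+2}\to\frac{\omega_Nc_{N,s}^{2^*}}2\,\frac{(q+1)R_{N,s,x_0}}{q(N-2s)-(N+2s)}\,
\frac{s^2\Gamma(s)^2\,\Bt(\frac N2,s)^2}{\Bt\big(\frac N2,\frac{N-2s}2q-s\big)},
\end{equation}
where
\[
R_{N,s,x_0}=\int_{\pa\Om}\Big(\frac{G(x,x_0)}{d^s(x)}\Big)^2(x-x_0)\cdot\nu\,dS .
\]
\end{theorem}

For uniqueness we assume that, for each $i=1,\dots,N$,
\begin{itemize}
\item[(A1)] $\Om$ is invariant under the reflection $x_i\mapsto-x_i$;
\item[(A2)] every line parallel to the $x_i$-axis meets $\Om$ in an interval, possibly empty.
\end{itemize}

\begin{theorem}\label{t3}
Let $p=2^*-1<q$ and let $\Om$ satisfy {\rm(A1)} and {\rm(A2)}. Let $u_\eps$ and $v_\eps$ be two families of solutions of \eqref{P} that satisfy \eqref{hyp} and $\max u_\eps=\max v_\eps$. Then $u_\eps\equiv v_\eps$ for all small $\eps$.
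\end{theorem}

In \cite{BMS} the domain is also assumed star-shaped, and Theorem \ref{t3} is stated for $N>4s$. Neither assumption is needed here.

The proof of Theorem \ref{t2} in \cite{BMS} gets blow-up from Schauder estimates and nonexistence in star-shaped domains. It excludes the boundary by moving planes, with a Kelvin transform of the extended problem if $\Om$ is not convex. It identifies the bubble through a Pohozaev identity in $\Rn$ and the classification of entire solutions, and it gets the decay by Moser iteration. The analysis of the subcritical problem in \cite{DIS} uses the Caffarelli--Silvestre extension and local regularity estimates for it, adapted in part from \cite{H}.

We replace these steps by two observations, both resting on the bound $0\le f_\eps(u)\le u^p$.
\begin{itemize}
\item A function with $u\le I(u^p)$ keeps a definite part of its $L^{2^*}$ norm near its maximum point (Lemma \ref{l:peak}). Applied to $u_\eps$, this gives blow-up and convergence to the bubble. Applied to the Kelvin transform, it gives the sharp decay.
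\item If the peak approached $\pa\Om$, then by \eqref{G2} the function $(u_\eps/d^s)^2$ would concentrate on a piece of $\pa\Om$ where $\nu$ is almost constant. This contradicts \eqref{bal} (Lemma \ref{l:int}).
\end{itemize}

Several ingredients are borrowed. The compactness argument in Lemma \ref{l:Z} is that of Brezis and Lieb \cite{BL,L}. The use of the Kelvin transform for decay is Han's \cite{H}, and blow-up analysis based on the Riesz potential was developed by Jin, Li and Xiong \cite{JLX}. For $s=1$, excluding boundary concentration by the translation identity goes back to Rey \cite{R}; see also \cite{FKK}, and \cite{C,CK} for local versions. Those arguments use asymptotic expansions, whereas order-of-magnitude bounds suffice here. The minimisation on expanding domains and the final passage to the limit in \eqref{Poh} follow \cite{MP,BMS}. The linearisation in Section 4 follows Grossi \cite{G} and \cite{BMS}.

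Sections 2, 3 and 4 prove Theorems \ref{t1}, \ref{t2} and \ref{t3} respectively. Section 3 uses only Lemma \ref{l:basic} from Section 2.

\medskip
\noindent{\bf Notations}: $C$ and $c$ are positive constants independent of $\eps$, and $\|\cdot\|_r$ is the norm of $L^r(\Rn)$. The area of the unit sphere is $\omega_N$, and $\Bt(a,b)=\int_0^\infty t^{a-1}(1+t)^{-a-b}dt=\Gamma(a)\Gamma(b)/\Gamma(a+b)$. If $N=1$, then $dS$ is counting measure.

\section{\bf Asymptotic behavior}

\begin{lemma}\label{l:basic}
Let $u\in X_0(\Om)\cap L^{q+1}$ be nonnegative and nonzero, and let it satisfy \eqref{weak}. Then $u$ is continuous, positive in $\Om$, and
\[
\eps u^{q-p}\le1,\qquad0\le f_\eps(u)\le u^p,\qquad u=\int_\Om G(\cdot,y)f_\eps(u(y))\,dy\le I(u^p).
\]
\end{lemma}

\begin{proof}
Test \eqref{weak} with $\varphi=(u-\eps^{-1/(q-p)})_+$. Since $f_\eps(u)\le0$ where $\varphi>0$, we get $[\varphi]^2\le\langle u,\varphi\rangle_s\le0$. Hence $\varphi=0$, which gives the first two assertions in the display. In particular $f_\eps(u)$ is bounded and nonnegative, and the rest follows from (II).
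\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t1}]
We may assume $0\in\Om$. Since $2^*\le p+1<q+1$, the space $W=D^{s,2}\cap L^{q+1}$ embeds in $L^{p+1}$, so $\mathcal K>0$. By the usual cut-off and mollification, $C_c^\infty(\Rn)$ is dense in $W$. (Multiplication by a cut-off $\chi(\cdot/R)$ is bounded on $D^{s,2}$, uniformly in $R$ by scaling, so it tends strongly to the identity as $R\to\infty$.) Therefore
\[
K_n:=\inf\big\{E(w):w\in X_0(n\Om)\cap L^{q+1},\ \|w\|_{p+1}=1\big\}\to\mathcal K .
\]
Bounded subsets of $X_0(n\Om)\cap L^{q+1}$ are precompact in $L^2$, and hence in $L^{p+1}$ by interpolation. As $E(|w|)\le E(w)$, the infimum $K_n$ is attained by some $w_n\ge0$. It satisfies
\[
\Ds w_n=\Lambda_nw_n^p-w_n^q\ \text{ in }n\Om,\qquad\Lambda_n=[w_n]^2+\int w_n^{q+1}\in\big[2K_n,(q+1)K_n\big].
\]
Put
\[
\lambda_n=\Lambda_n^{-\frac1{p-1}},\qquad u_n(x)=\lambda_n^{-1}n^{\frac{2s}{p-1}}w_n(nx),\qquad\eps_n=\lambda_n^{q-1}n^{-\frac{2s(q-p)}{p-1}}.
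\]
Then $\lambda_n$ is bounded above and away from zero, and $\eps_n\to0$. By scaling and Lemma \ref{l:basic}, $u_n$ solves \eqref{P} with $\eps=\eps_n$. Also
\[
\int_\Om u_n^{p+1}dx=\lambda_n^{-(p+1)}\,n^{\frac{N+2s-p(N-2s)}{p-1}},
\]
which has the required behaviour in both cases.

If $p>2^*-1$, then $F$ is invariant under $w\mapsto n^{2s/(p-1)}w(n\,\cdot)$, so $F(\lambda_nu_n)=K_n\to\mathcal K$. If $p=2^*-1$, the dilations $t^{-(N-2s)/2}w(\cdot/t)$ preserve $[w]$ and $\|w\|_{2^*}$, and their $L^{q+1}$ norms tend to $0$ as $t\to\infty$. Hence $2\mathcal K\le\mathcal S$, and
\[
\mathcal S\le S(u_n)=[w_n]^2\le2K_n\le\mathcal S+o(1).\qedhere
\]
\end{proof}

\section{\bf The case $p=2^*-1$ and the proof of Theorem \ref{t2}}

From now on $p=2^*-1$. We work along the sequence $\eps\to0$ of Theorem \ref{t2}, with $\eps$ small. Define
\[
M_\eps=u_\eps(x_\eps)=\ga_\eps^{-\frac{N-2s}2},\qquad z_\eps(x)=M_\eps^{-1}u_\eps(x_\eps+\ga_\eps x),\qquad\de_\eps=\eps M_\eps^{q-p}.
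\]
By Lemma \ref{l:basic} we have $\de_\eps\le1$, and
\begin{equation}\label{eqz}
\Ds z_\eps=z_\eps^p-\de_\eps z_\eps^q\quad\text{in }\Om_\eps:=(\Om-x_\eps)/\ga_\eps .
\end{equation}
Any rescaling $v\mapsto t^{(N-2s)/2}v(\xi+t\,\cdot)$ preserves $[v]$, $\|v\|_{2^*}$ and the inequality $v\le I(v^p)$. Hence $z_\eps\le I(z_\eps^p)$, and $v=z_\eps$ satisfies
\begin{equation}\label{class}
0\le v\le1,\qquad I(v^p)(0)\ge1,\qquad\int_{\Rn}v^{2^*}dx\le A_2 .
\end{equation}

\begin{lemma}\label{l:peak}
If the functions $v_n$ satisfy \eqref{class} and $v_n\to v$ a.e., then $I(v^p)(0)\ge1$. In particular, $v\not\equiv0$.
\end{lemma}

\begin{proof}
H\"older's inequality outside $B_R$, with exponents $2^*$ and $2^*/p$, gives
\[
1\le a_{N,s}\int_{B_R}|y|^{2s-N}v_n^p\,dy+CR^{-\frac{N-2s}2}.
\]
Let $n\to\infty$, using dominated convergence, and then let $R\to\infty$.
\end{proof}

\begin{lemma}\label{l:Z}
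We have $z_\eps\to Z$ in $L^{2^*}(\Rn)$, $\de_\eps\to0$ and $d(x_\eps)/\ga_\eps\to\infty$. In particular, $\ga_\eps\to0$ and $M_\eps\to\infty$.
\end{lemma}

\begin{proof}
It suffices to show that every subsequence has a further subsequence with these properties. By \eqref{hyp}, $[z_\eps]$ is bounded. So we may assume that $z_\eps\to z$ weakly in $D^{s,2}$ and a.e., that $\|z_\eps-z\|_{2^*}\to\ell$, and that $\de_\eps\to\de$. Lemma \ref{l:peak} gives $z\not\equiv0$. Now
\[
[z_\eps]^2=[z]^2+[z_\eps-z]^2+o(1),\qquad\|z_\eps\|_{2^*}^{2^*}=\|z\|_{2^*}^{2^*}+\ell^{2^*}+o(1),
\]
the second identity being the Brezis--Lieb lemma \cite{BL}. Since $S(z_\eps)\to\mathcal S$, the Sobolev inequality yields
\[
\mathcal S\big(\|z\|_{2^*}^2+\ell^2\big)\le[z]^2+\mathcal S\ell^2\le\mathcal S\big(\|z\|_{2^*}^{2^*}+\ell^{2^*}\big)^{2/2^*}.
\]
As $2^*>2$ and $z\not\equiv0$, this forces $\ell=0$ and $S(z)=\mathcal S$. By (I), $z=\alpha Z((\cdot-\xi)/t)$, so $z$ is continuous and positive.

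The numbers $\ga_\eps$ are bounded, because $A_1\le|\Om|\ga_\eps^{-N}$. Hence the domains $\Om_\eps$ satisfy an exterior ball condition with a fixed radius $c$. If $d(x_\eps)/\ga_\eps$ were bounded along a subsequence, then $z_\eps$ would vanish on a ball of radius $c$ inside a fixed compact set. This is impossible, since $z_\eps\to z>0$ in $L^{2^*}$. Thus $d(x_\eps)/\ga_\eps\to\infty$.

We may therefore test \eqref{eqz} with any function in $C_c^\infty(\Rn)$, and in the limit $\Ds z=z^p-\de z^q$ in $\Rn$. But (I) gives $\Ds z=\kappa z^p$ with $\kappa=\alpha^{1-p}t^{-2s}$. Since $z$ is not constant, $\de=0$ and $\kappa=1$. Hence $z=I(z^p)$, and Lemma \ref{l:peak} gives $z(0)\ge1$. As $z\le1$, we conclude that $\xi=0$ and $\alpha=t=1$.
\end{proof}

\begin{lemma}\label{l:decay}
We have $z_\eps\le CZ$ in $\Rn$.
\end{lemma}

\begin{proof}
Let $x^*=x/|x|^2$ and $\hat z_\eps(x)=|x|^{2s-N}z_\eps(x^*)$. Since $z_\eps\le1$, it suffices to bound $\hat z_\eps$ uniformly. The identities $dy^*=|y|^{-2N}dy$ and $|x^*-y^*|=|x-y|/(|x||y|)$ show that the Kelvin transform is an isometry of $L^{2^*}$ and that $\hat z_\eps\le I(\hat z_\eps^{\,p})$. In particular, $\hat z_\eps$ converges in $L^{2^*}$.

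Each $\hat z_\eps$ is continuous, vanishes near $0$ and tends to $0$ at infinity. So it attains its maximum, which we write as $t_\eps^{-(N-2s)/2}$, at some point $\xi_\eps$. The functions
\[
v_\eps(x)=t_\eps^{\frac{N-2s}2}\,\hat z_\eps(\xi_\eps+t_\eps x)
\]
satisfy \eqref{class}. Suppose that $t_\eps\to0$ along a subsequence. Since $\hat z_\eps$ converges in $L^{2^*}$, for every $R$ we get
\[
\int_{B_R}v_\eps^{2^*}dx=\int_{B_{Rt_\eps}(\xi_\eps)}\hat z_\eps^{\,2^*}dx\to0 .
\]
A further subsequence of $v_\eps$ then tends to $0$ a.e., contrary to Lemma \ref{l:peak}.
\end{proof}

Now put $g_\eps=M_\eps f_\eps(u_\eps)\ge0$ and $h_\eps=M_\eps u_\eps/d^s\in C(\overline\Om)$. Then
\begin{equation}\label{rep}
h_\eps(x)=\int_\Om\frac{G(x,y)}{d^s(x)}\,g_\eps(y)\,dy,\qquad g_\eps(x_\eps+\ga_\eps y)=\ga_\eps^{-N}\big(z_\eps^p-\de_\eps z_\eps^q\big)(y).
\end{equation}
By Lemmas \ref{l:Z} and \ref{l:decay} and dominated convergence, $z_\eps^p-\de_\eps z_\eps^q\to Z^p$ in $L^1(\Rn)$. Lemma \ref{l:decay} also gives $g_\eps(y)\le C\ga_\eps^{2s}|y-x_\eps|^{-N-2s}$. Hence, for every $\tau>0$,
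\begin{equation}\label{g}
\int_\Om g_\eps\to m:=\int_{\Rn}Z^p,\qquad\int_{B_{\ga_\eps}(x_\eps)}g_\eps\ge c,\qquad\sup_{\Om\setminus B_\tau(x_0)}g_\eps\to0 .
\end{equation}
By \eqref{G1}, the integral $\int_\Om G(x,y)d^{-s}(x)\,dy$ is bounded in $x$. So for each fixed $\tau$,
\begin{equation}\label{loc}
h_\eps(x)=\int_{\Om\cap B_\tau(x_0)}\frac{G(x,y)}{d^s(x)}\,g_\eps(y)\,dy+o(1)\quad\text{uniformly in }x\in\Om .
\end{equation}

\begin{lemma}\label{l:int}
The point $x_0$ lies in $\Om$.
\end{lemma}

\begin{proof}
Suppose that $x_0\in\pa\Om$. Choose $r>0$ so that $\nu\cdot\nu(x_0)\ge\frac12$ on $\Sigma=\pa\Om\cap B_r(x_0)$. By \eqref{loc} with $\tau=r/4$, \eqref{G1} and \eqref{g}, we have $h_\eps\le C$ on $\pa\Om\setminus\Sigma$. Taking the component of \eqref{bal} along $\nu(x_0)$, we obtain
\begin{equation}\label{upper}
\int_\Sigma h_\eps^2\,dS\le2\int_{\pa\Om\setminus\Sigma}h_\eps^2\,dS\le C .
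\end{equation}

Let $\rho=d(x_\eps)$. Then $\rho\to0$, and $\ga_\eps\le\rho/2$ by Lemma \ref{l:Z}. For $x\in\Om\cap B_{2\rho}(x_\eps)$ and $y\in B_{\ga_\eps}(x_\eps)$ we have
\[
d(x)\le3\rho,\qquad|x-y|\le3\rho,\qquad d(y)\ge\rho/2 .
\]
Thus \eqref{G2} gives $G(x,y)\ge c\,d^s(x)\rho^{s-N}$. By \eqref{rep} and \eqref{g}, $h_\eps\ge c\rho^{s-N}$ in $\Om\cap B_{2\rho}(x_\eps)$, and by continuity also on $\pa\Om\cap B_{2\rho}(x_\eps)$. The latter set is contained in $\Sigma$ and has area at least $c\rho^{N-1}$. Hence
\[
\int_\Sigma h_\eps^2\,dS\ge c\rho^{2s-N-1}\to\infty,
\]
which contradicts \eqref{upper}.
\end{proof}

\begin{lemma}\label{l:green}
We have $h_\eps\to m\,G(\cdot,x_0)/d^s$ in $C_{\rm loc}(\overline\Om\setminus\{x_0\})$.
\end{lemma}

\begin{proof}
Fix $r>0$ with $\overline{B_{2r}(x_0)}\subset\Om$, and let $D=\Om\setminus B_{2r}(x_0)$. Apply \eqref{Poisson} with $\xi=x_0$. The ratio of the kernel at $y$ to the kernel at $x_0$ is
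\[
\Big(1-\frac{|y-x_0|^2}{r^2}\Big)^s\,\frac{|\eta-x_0|^N}{|\eta-y|^N},
\]
which tends to $1$ as $y\to x_0$, uniformly for $|\eta-x_0|>r$. Hence $G(x,y)/G(x,x_0)\to1$ as $y\to x_0$, uniformly in $x\in D$. By \eqref{G1}, $G(\cdot,x_0)/d^s$ is bounded on $D$, and by \eqref{g}, $\int_{B_\tau(x_0)}g_\eps\to m$. Letting $\eps\to0$ and then $\tau\to0$ in \eqref{loc}, we get the stated convergence uniformly on $D$. The functions $h_\eps$ are continuous on $\overline D$. So the limit extends continuously to $\overline D$, and the convergence is uniform there.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t2}]
Lemmas \ref{l:Z} and \ref{l:int} give $\|u_\eps\|_\infty\to\infty$ and $x_0\in\Om$. In polar coordinates, since $\mu^{N/2}=c_{N,s}^{2^*}$,
\begin{equation}\label{beta}
\int_{\Rn}Z^k\,dx=\frac{\omega_Nc_{N,s}^{2^*}}2\,\Bt\Big(\frac N2,\frac{k(N-2s)-N}2\Big)\qquad\text{for }k>\frac N{N-2s}.
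\end{equation}
With $k=p$ this gives $m=\frac12\omega_Nc_{N,s}^{2^*}\Bt(\frac N2,s)$, so Lemma \ref{l:green} is \eqref{profile}.

Apply \eqref{Poh} to $u_\eps$ with $y=x_0$. The terms in $u_\eps^{p+1}$ cancel. Multiplying by $M_\eps^2$ and rescaling, we find
\[
\Gamma(1+s)^2\int_{\pa\Om}h_\eps^2\,(x-x_0)\cdot\nu\,dS=\frac{q(N-2s)-(N+2s)}{q+1}\;\eps M_\eps^{q-p+2}\int_{\Rn}z_\eps^{q+1}dx .
\]
By Lemma \ref{l:green}, the left side tends to $s^2\Gamma(s)^2m^2R_{N,s,x_0}$. By Lemmas \ref{l:Z} and \ref{l:decay}, $\int z_\eps^{q+1}\to\int Z^{q+1}$. Now \eqref{beta} with $k=q+1$ gives \eqref{rate}.
\end{proof}

\begin{remark}
Let $\mathcal R$ be the Robin function of $\Om$. Djitte and Sueur \cite{DS} and Dieb and Ianni \cite{DI} proved, respectively, that
\[
\nabla\mathcal R(x_0)=\Gamma(1+s)^2\int_{\pa\Om}\Big(\frac{G(\cdot,x_0)}{d^s}\Big)^2\nu\,dS,\qquad\mathcal R(x_0)=\frac{\Gamma(1+s)^2}{N-2s}R_{N,s,x_0}.
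\]
Passing to the limit in \eqref{bal} therefore shows that $x_0$ is a critical point of $\mathcal R$, and the limit in \eqref{rate} is positive. These formulas play the same role in \cite{DIS}. Our proofs do not use them.
\end{remark}

\section{\bf Uniqueness result for $p=2^*-1$}

This section uses three further known results.
\begin{itemize}
\item[(a)] Under (A1) and (A2), every bounded solution of \eqref{P} is even in each $x_i$ and decreasing in $|x_i|$ \cite[Corollary 1.2]{JW}.
\item[(b)] We have $\|\psi\|_{C^s(B_{1/2})}\le C\big(\|\psi\|_{L^\infty(\Rn)}+\|\Ds\psi\|_{L^\infty(B_1)}\big)$ \cite[Section 2]{RS1}.
\item[(c)] Every bounded solution of $\Ds\psi=pZ^{p-1}\psi$ in $\Rn$ is a linear combination of $\pa_1Z,\dots,\pa_NZ$ and $\frac{N-2s}2Z+x\cdot\nabla Z$ \cite[Theorem 1.1]{DPS}.
\end{itemize}

\begin{proof}[\bf Proof of Theorem \ref{t3}]
Suppose that $u_\eps\not\equiv v_\eps$ along a sequence $\eps\to0$.

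\medskip
\noindent{\bf Step 1: the linearised equation.} By (a), both solutions attain their common maximum at $0$. So their rescalings $z_\eps$ and $\tilde z_\eps$ about $0$ solve \eqref{eqz} with the same $\de_\eps$ and $\Om_\eps$. The function
\[
\psi_\eps=\frac{z_\eps-\tilde z_\eps}{\|z_\eps-\tilde z_\eps\|_\infty}
\]
is even in each variable, and $\psi_\eps(0)=0$. It solves $\Ds\psi_\eps=V_\eps\psi_\eps$ in $\Om_\eps$, where
\[
V_\eps=\int_0^1\big(p\zeta_t^{p-1}-q\de_\eps\zeta_t^{q-1}\big)dt,\qquad\zeta_t=tz_\eps+(1-t)\tilde z_\eps .
\]
By Lemmas \ref{l:Z} and \ref{l:decay}, $|V_\eps|\le CZ^{p-1}\le C(1+|x|)^{-4s}$, and $V_\eps\to pZ^{p-1}$ a.e.\ along a subsequence.

\medskip
\noindent{\bf Step 2: a nonzero limit.} Fix $\theta$ with $2s<\theta<\min\{4s,N\}$. The Green function of $\Om_\eps$ is bounded by the kernel of $I$, and $|\psi_\eps|\le1$. Therefore
\[
|\psi_\eps(x)|\le I(|V_\eps|)(x)\le C\,I(|\cdot|^{-\theta})(x)=C|x|^{2s-\theta}.
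\]
So $|\psi_\eps|$ attains its maximum value $1$ in a fixed ball. The domains $\Om_\eps$ exhaust $\Rn$. By (b), a subsequence of $\psi_\eps$ converges locally uniformly to a bounded function $\psi\not\equiv0$, which solves $\Ds\psi=pZ^{p-1}\psi$ in $\Rn$.

\medskip
\noindent{\bf Step 3: contradiction.} Since $\psi$ is even in each variable, (c) shows that it is a multiple of $\frac{N-2s}2Z+x\cdot\nabla Z$. That function does not vanish at $0$, whereas $\psi(0)=0$. Hence $\psi\equiv0$, contrary to Step 2.
\end{proof}

\end{document}
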